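\documentclass[reqno,12pt]{amsart}
\usepackage[centering,text={17cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\NN}{\mathcal{N}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title{High $\ell$-torsion rank in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite field of odd characteristic $p$ and an odd prime $\ell\neq p$. We show that in every large genus $g$ there is a hyperelliptic curve whose class group has $\ell$-rank at least $g^{1/2+1/2500}$, which is more than the Cohen--Lenstra model predicts for any curve of that genus. For almost all $g$ we reach $g^{5/8}$. We also give one sequence of curves with $\ell$-rank $\gg g/(\ell\log g)$ for all such $\ell$ up to a power of $g$ at once, which is optimal up to a constant.
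\end{abstract}
\maketitle

\section{Introduction}

For an odd prime $\ell$, genus theory gives no way of forcing $\ell$-torsion into the class group of a quadratic field. Over function fields it can nevertheless be very large. Addressing a conjecture of \v{C}esnavi\v{c}ius \cite{C}, Setayesh and Tsimerman \cite{ST} produced hyperelliptic curves over $\F_p$ whose class groups have $\ell$-rank of order $g/\log g$. This is the analogue of the maximal order suggested by Brumer and Silverman \cite{BS}.

Their curves have genus $(p^{2n}-1)/2$ with $\ell-1$ dividing $n$. They therefore account for only $O(\log X)$ genera up to $X$, and only for $\ell\ll\log g$. This leaves open whether large rank is confined to a few special genera. In the Cohen--Lenstra model \cite{FW,A}, rank $r$ has probability at most $\ell^{-r^2/2+O(r)}$. As there are $q^{2g+O(1)}$ hyperelliptic curves of genus $g$ over $\F_q$, the model predicts a maximal rank of $O(\sqrt g)$. We show that this prediction fails in every large genus.

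Throughout, $q$ is a power of an odd prime $p$, and $m>1$ is an odd integer prime to $p$. For a curve $C/\F_q$ with Jacobian $J(C)$, let $\rk_m C$ be the largest $r$ such that $\Pic^0(C)(\F_q)$ contains $(\Z/m\Z)^r$. Let $R(g)$ be the maximum of $\rk_m C$ over hyperelliptic curves $C/\F_q$ of genus exactly $g$. Implied constants may depend on $q$ and $m$.

Call $\beta\in(0,1)$ \emph{admissible} if there are $y^{1-o(1)}$ primes $s\leq y$ such that $s-1$ has no prime factor above $y^\beta$. Baker and Harman \cite{BH} proved that $0.2961$ is admissible. The conjecture that every $\beta$ is admissible goes back to Erd\H{o}s.

\begin{thm}\label{main}
Let $\varepsilon>0$, and let $X$ be large.
\begin{enumerate}
\item $R(g)\geq g^{1/2+1/2500}$ for every sufficiently large $g$.
\item $R(g)\geq g^{5/8}$ for all but $O(X^{0.999})$ integers $g\leq X$.
\item $R(g)\geq g^{1-\varepsilon}$ for at least $X^{0.7}$ integers $g\leq X$. If every $\beta$ is admissible, this bound holds for all but $o(X)$ integers $g\leq X$.
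\end{enumerate}
\end{thm}

Since $R(g)\leq 2g$, no exponent above $1$ is possible. We expect that $R(g)=g^{1-o(1)}$ for every $g$, but we do not prove this.

Our second theorem keeps the order $g/\log g$ of \cite{ST} for each fixed $\ell$. The curves no longer depend on $\ell$, and $\ell$ may be as large as a power of $g$.

\begin{thm}\label{uniform}
Let $X_k/\F_q$ be the curve $y^2=(x^{q^k}-x)^{p-1}+1$, and let $g$ be its genus. For $k$ large in terms of $q$,
$$\rk_\ell X_k\gg_q\frac{g}{\ell\log g}\qquad\text{for all odd primes }\ell\neq p\text{ with }\ell\leq g^{1/(5p)}.$$
\end{thm}

This cannot be improved by more than a constant factor. Indeed, every curve of genus $g$ satisfies $\sum_\ell(\rk_\ell C)\log\ell\leq 2g\log(1+\sqrt q)$ by the Weil bound, while $\sum_{\ell\leq g^c}(\log\ell)/\ell\sim c\log g$.

Along the way we show that the curves of \cite{ST} have rank $(1+o(1))g/\log_p g$; see \eqref{exact}. This removes the factor $2$ left open there. It also shows that the factor $\log_\ell p$ in the arXiv version of their theorem should be omitted.

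\subsection{Outline of the paper}

In Section 2 we express the rank of $y^2=x(x^N-1)$ through the orbits of multiplication by $q$ on $\Z/N\Z$. Counting such orbits is the mechanism behind the high rank examples of Tate--Shafarevich \cite{TS} and Ulmer \cite{U}. In Section 3 we transfer this rank to every genus slightly larger than a multiple of $pN$. Section 4 supplies many $N$ with short orbits, following Erd\H{o}s's approach to Carmichael numbers \cite{E}. In Section 5 we show that their multiples come close enough to $g$. Section 6 proves Theorem \ref{uniform}.

\section{Torsion on the Jacobian of $y^2=x(x^N-1)$}

\begin{lemma}\label{inject}
Let $\pi:C\to C'$ be a non-constant map of smooth projective curves, and suppose that some geometric point of $C'$ has at most two preimages. Then $\pi^*$ is injective on torsion of order prime to $2p$.
\end{lemma}

\begin{proof}
Suppose $\pi^*$ kills a class of prime order $\ell\nmid 2p$. Then geometrically $\pi$ factors through a connected \'etale cover of degree $\ell$, so every point has at least $\ell\geq3$ preimages.
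\end{proof}

Let $Q$ be a power of $p$, and let $C_Q$ be the curve $y^2=x^Q-x$. The group $\F_Q$ acts on it by $\tau_c(x,y)=(x+c,y)$. Fix a prime $\ell\neq p$, and set $\OO=\Z_\ell[\zeta_p]$ and $T=T_\ell J(C_Q)\otimes\OO$. Write $\psi(c)=\zeta_p^{\Tr c}$, let $\chi$ be the quadratic character of $\F_Q$, and let $G=\sum_c\chi(c)\psi(c)$, so that $G^2=\chi(-1)Q$. We have $T=\bigoplus_{a\in\F_Q}T_a$, where $\tau_c$ acts on $T_a$ by $\psi(ac)$. The following is classical.

\begin{lemma}\label{lines}
We have $T_0=0$. For $a\neq0$ the module $T_a$ has rank one, and the $Q$-power Frobenius $F_Q$ acts on it by $-\chi(a)G$.
\end{lemma}

\begin{proof}
The affine fixed points of $\tau_c^{-1}F_Q$ are the pairs with $y\in\F_Q$ and $x^Q-x=c=y^2$. There are $Q(1+\chi(c))$ of them, so by the Lefschetz formula $\tau_c^{-1}F_Q$ has trace $-Q\chi(c)$ on $T$. By Fourier inversion, $F_Q$ has trace $-\chi(a)G$ on $T_a$. Thus $T_a\neq0$ for each $a\neq0$. Since $T$ has rank $Q-1$, the lemma follows.
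\end{proof}

For $N$ even and prime to $p$, let $H_N/\F_q$ be the curve $y^2=x(x^N-1)$, of genus $N/2$.

\begin{prop}\label{orbits}
Let $k$ be even with $q^{k/2}\equiv1\pmod m$, and suppose $Q=q^k=1+eN$ with $e$ odd. Consider multiplication by $q$ on $\Z/N\Z$. Let $r_0$ and $r_1$ be the numbers of orbits of length $k$ consisting of even and of odd classes respectively, and let $r'$ be the number of shorter orbits. Then for some $i\in\{0,1\}$,
$$r_i\leq\rk_m H_N\leq r_i+r'.$$
\end{prop}

\begin{proof}
The group $\mu_e$ acts on $C_Q$ by $(x,y)\mapsto(\zeta^2x,\zeta y)$. The quotient is $H_N$, through the map $(x,y)\mapsto(x^e,x^{(e-1)/2}y)$, which is totally ramified at infinity.

Let $\ell^j$ exactly divide $m$. The group $\mu_e$ permutes the lines $T_a$ freely. Hence $(T/\ell^j)^{\mu_e}$ is a direct sum of copies of $\OO/\ell^j$, indexed by $\F_Q^\times/\mu_e\cong\Z/N\Z$. By Lemma \ref{inject} and a comparison of orders, pullback identifies this module with $J(H_N)[\ell^j]\otimes\OO$.

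The $q$-power Frobenius $F$ satisfies $F\tau_c=\tau_{c^q}F$, so it maps $T_a$ to $T_{a^q}$. It therefore permutes our summands by multiplication by $q$. On the sum over one orbit, a fixed vector of $F$ is determined by any one of its components. If the orbit has length $k$, that component can be any vector fixed by $F^k$.

Now $G=\pm q^{k/2}$. By Lemma \ref{lines}, $F^k$ acts by $q^{k/2}\equiv1$ on the classes of one parity $i$, which does not depend on $\ell$, and by $-1$ on the others. So an orbit of length $k$ contributes $\OO/\ell^j$ to the fixed module if it has parity $i$, and $0$ otherwise. A shorter orbit contributes a cyclic module. Taking fixed points commutes with $\otimes\,\OO$, so the result follows.
\end{proof}

For $e=1$ we have $H_N=C_Q$. The short orbits come from proper subfields of $\F_Q$, so
\begin{equation}\label{exact}
\rk_m C_Q=\frac{Q}{2k}+O(\sqrt Q)=(1+o(1))\frac{g}{\log_q g}.
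\end{equation}
As $k$ is even, the same holds for the quadratic twist, on which $F$ is replaced by $-F$.

\section{Changing the genus}

We pull $H_N$ back along polynomials that are branched only over $0$ and $\infty$, of the kind used by Abhyankar.

\begin{prop}\label{adjust}
Let $g=pcN+j$ with integers $c\geq1$ and $0\leq j<pc$. Then $R(g)\geq\rk_mH_N$.
\end{prop}

\begin{proof}
Put $d=2pc$ and choose $t\in\{2j+1,2j+2\}$ prime to $p$. Then $t<d$. Let $h=x^{d-t}(x^t-1)$, so that $h'=tx^{d-t-1}$. Let $\epsilon\in\{0,1\}$ have the parity of $t$, and set
$$f=x^\epsilon(x^t-1)(h^N-1).$$
The derivative of $h^N-1$ vanishes only at zeros of $h$. Hence $f$ is squarefree, of degree $dN+2j+2=2g+2$, and $y^2=f(x)$ has genus $g$. This curve maps to $H_N$ by
$$(x,y)\mapsto\big(h(x),\,x^{(d-t-\epsilon)/2}y\big).$$
There are two points above infinity, so Lemma \ref{inject} applies.
\end{proof}

Fix an even $k_0>0$ with $q^{k_0}\equiv1\pmod m$, and let $N_0=(q^{k_0}+1)/2$. Then $N_0$ is odd, and $q$ has order $2k_0$ modulo $N_0$. We write $g\bmod P$ for the least non-negative residue.

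\begin{cor}\label{criterion}
Let $a$ be prime to $2p$, let $k$ be the order of $q$ modulo $N_0a$, and let $2^v$ exactly divide $q^k-1$. Put $P=2^vpN_0a$. If $g\geq1$ and
\begin{equation}\label{close}
g\bmod P\leq\frac{g}{2P},
\end{equation}
then $R(g)\geq\phi(a)/k$.
\end{cor}

\begin{proof}
Since $2k_0\mid k$, Proposition \ref{orbits} applies to $N=2^vN_0a$. A class modulo $N$ that is a unit modulo $N_0a$ has an orbit of length $k$, and there are at least $\phi(a)$ such classes of each parity. So $\rk_mH_N\geq\phi(a)/k$. Condition \eqref{close} gives $c=\lfloor g/P\rfloor\geq1$ and $g\bmod P<c$. Now apply Proposition \ref{adjust}.
\end{proof}

Condition \eqref{close} is automatic for $P\leq\sqrt{g/2}$. To satisfy it with larger $P$ we need many moduli to choose from.

\section{Moduli for which $q$ has small order}

\begin{prop}\label{sets}
Let $\beta$ be admissible. Fix $0<\kappa<1-\beta$ and $\lambda_1,\lambda_2>0$, and put $\rho=\lambda_1+\lambda_2$. For large $X$ there are a positive integer $W=X^{o(1)}$, numbers $Y_i=X^{\lambda_i+o(1)}$, and sets of integers $A_i\subset[Y_i,2Y_i]$ for $i=1,2$, with the following properties.
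\begin{enumerate}
\item[(a)] $|A_i|=X^{\kappa\lambda_i+o(1)}$, and the products $a_1a_2$ with $a_i\in A_i$ are distinct.
\item[(b)] For each fixed $n$, the equation
\begin{equation}\label{energy}
\frac1{b_1}+\dots+\frac1{b_n}=\frac1{b_{n+1}}+\dots+\frac1{b_{2n}}
\end{equation}
has at most $X^{n\kappa\lambda_1+o(1)}$ solutions with all $b_j\in A_1$.
\item[(c)] If \eqref{close} holds for some $P=Wa_1a_2$ with $a_i\in A_i$, then $R(g)\geq X^{\rho-o(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y=(\log X)^{1/(1-\kappa)}$, and take the $y^{1-o(1)}$ primes $s\leq y$ given by admissibility. Discard the smaller half, so that each remaining prime has size $y^{1-o(1)}$ and does not divide $2pN_0$. At the cost of a factor $O(\log y)$, we may assume that the order of $q$ modulo $s$ has the same $2$-adic valuation for all of them. Split these primes into two halves $S_1$ and $S_2$.

Put $t_i=\lfloor\lambda_i\log X/\log y\rfloor$, so that $t_i=y^{1-\kappa+o(1)}$ and $t_i=o(\log X)$. Each product of $t_i$ distinct primes from $S_i$ has size $X^{\lambda_i+o(1)}$, and the number of such products is
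$$\binom{|S_i|}{t_i}=y^{(\kappa+o(1))t_i}=X^{\kappa\lambda_i+o(1)}.$$
Let $A_i$ consist of those lying in the most popular dyadic interval. This gives (a).

In a solution of \eqref{energy}, a prime dividing one $b_j$ must divide another. So at most $nt_1$ primes occur. There are at most $\binom{\lfloor y\rfloor}{nt_1}=X^{n\kappa\lambda_1+o(1)}$ choices for a set of $nt_1$ integers up to $y$ containing them. Given this set, there are at most $2^{2n^2t_1}=X^{o(1)}$ choices for the $b_j$. This gives (b).

For (c), apply Corollary \ref{criterion} to $a=a_1a_2$. The order $k$ divides the least common multiple of $2k_0$ and all the $s-1$. Hence $k\leq2k_0\,y^{y^\beta}=X^{o(1)}$, because $\beta<1-\kappa$. The $2$-adic valuation $v_2(k)$ does not depend on $a$, so neither does $v=v_2(q^2-1)+v_2(k)-1$. We take $W=2^vpN_0=X^{o(1)}$. Finally, $\phi(a)\geq2^{-t_1-t_2}a=X^{\rho-o(1)}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

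Write $e(x)=e^{2\pi ix}$. We use the double large sieve \cite[Lemma 2.4]{BI}. It states that for finite families of reals $|u_i|\leq U$ and $|v_j|\leq V$, and coefficients $|c_j|\leq1$,
$$\Big|\sum_{i,j}c_je(u_iv_j)\Big|^2\ll(1+UV)\cdot\#\{(i,i'):|u_i-u_{i'}|\leq V^{-1}\}\cdot\#\{(j,j'):|v_j-v_{j'}|\leq U^{-1}\}.$$
Our sets are too sparse for a direct application. As in Karatsuba's work on short Kloosterman sums \cite{K}, we first pass to sums of reciprocals.

\begin{lemma}\label{bilinear}
Let $A_i\subset[Y_i,2Y_i]$ be sets of integers, with $Y_i\geq1$, and let $E$ be the number of solutions of \eqref{energy} in $A_1$. If $\xi=z/(Y_1Y_2)\geq Y_2$, then
$$\Big|\sum_{a_1\in A_1}\sum_{a_2\in A_2}e\Big(\frac z{a_1a_2}\Big)\Big|^{2n}\ll_n|A_2|^{2n-1}\big(\xi+Y_1^{2n-1}\big)E.$$
\end{lemma}

\begin{proof}
Call the sum $S$. By H\"older's inequality there are $c_{a_2}$ of modulus one with
$$|S|^n\leq|A_2|^{n-1}\sum_{a_2\in A_2}c_{a_2}\sum_{b\in A_1^n}e(u_bv_{a_2}),\qquad u_b=\sum_{j=1}^n\frac1{b_j},\quad v_{a_2}=\frac z{a_2}.$$
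Apply the double large sieve with $U=n/Y_1$ and $V=\xi Y_1$, so that $1+UV\ll\xi$.

If $|v_{a_2}-v_{a_2'}|\leq U^{-1}$ then $|a_2-a_2'|\leq4Y_2/\xi\leq4$, so there are $O(|A_2|)$ such pairs. Distinct values of $u_b$ differ by at least $(2Y_1)^{-2n}$, so each lies within $V^{-1}$ of $O(1+Y_1^{2n-1}/\xi)$ values. The squares of the multiplicities of the values sum to $E$. Hence $O((1+Y_1^{2n-1}/\xi)E)$ pairs $(b,b')$ are counted, and the lemma follows.
\end{proof}

\begin{proof}[Proof of (1)]
Apply Proposition \ref{sets} with
$$X=g,\qquad\kappa=0.7,\qquad\rho=\frac12+\frac1{2450},\qquad\lambda_1=\frac\rho{13},\qquad\lambda_2=\frac{12\rho}{13}.$$
This $\kappa$ is allowed by \cite{BH}. By (c), it suffices to find $a_i\in A_i$ such that the fractional part of $g/(Wa_1a_2)$ is at most
$$\Delta=\frac{g}{32(WY_1Y_2)^2}=X^{-1/1225+o(1)}.$$

Put $\sigma=0.00082$, which exceeds $1/1225$. For $1\leq h\leq X^\sigma$ we use Lemma \ref{bilinear} with $n=7$ and $z=hg/W$. Here $\xi=hX^{1-\rho+o(1)}\geq Y_2$, and $\xi+Y_1^{13}\leq X^{0.50042}$. Also $\kappa(7\lambda_1+\lambda_2)>0.51195$. So by (a) and (b),
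$$\Big|\frac1{|A_1||A_2|}\sum_{a_1,a_2}e\Big(\frac{hg}{Wa_1a_2}\Big)\Big|^{14}\leq X^{0.50042-0.51195+o(1)}\leq X^{-14\sigma}.$$
By the Erd\H{o}s--Tur\'an inequality, the numbers $g/(Wa_1a_2)$ have discrepancy $O(X^{-\sigma}\log X)$ modulo $1$. This is $o(\Delta)$, so one of their fractional parts lies in $[0,\Delta]$.
\end{proof}

\begin{proof}[Proof of (2)]
It suffices to treat $X\leq g<2X$. Apply Proposition \ref{sets} with $\kappa=0.7$, $\lambda_1=0.26$ and $\lambda_2=0.368$, so that $\rho>5/8$. Fix one $a_1\in A_1$, and put
$$L=Wa_1,\qquad Y=Y_2,\qquad K=\Big\lfloor\frac X{4L^2Y}\Big\rfloor=X^{0.112+o(1)}.$$
Let $S(u)$ be the number of $a\in A_2$ with $u\bmod a<K$. If $a$ is counted by $S(\lfloor g/L\rfloor)$, then $g\bmod La<LK\leq g/(2La)$, and (c) applies. So we must bound how often $S$ vanishes.

The function $S$ is periodic, with mean $\mu=\sum_aK/a=X^{0.0016+o(1)}$. If $d=\gcd(a,a')$, the conditions for $a$ and $a'$ hold together with density at most $K(K/d+1)\cdot d/(aa')$. Thus the variance of $S$ over a period is at most
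$$\sum_{a,a'\in A_2}\frac{K\gcd(a,a')}{aa'}\leq\sum_{a\in A_2}\frac K{aY}\sum_{d\mid a}d\cdot\frac{2Y}d\leq\mu X^{o(1)}.$$

Now $S-\mu$ is a trigonometric polynomial whose frequencies have denominators at most $2Y$. By the large sieve inequality and Parseval's identity, every interval $I$ of integers satisfies
$$\sum_{u\in I}|S(u)-\mu|^2\leq(|I|+4Y^2)\,\mu X^{o(1)}.$$
The values $\lfloor g/L\rfloor$ fill an interval of length $O(X/L)$, and $Y^2=o(X/L)$. So $S$ vanishes at no more than $X^{1+o(1)}/(L\mu)$ of them. These account for at most $X^{0.9984+o(1)}$ values of $g$.
\end{proof}

\begin{proof}[Proof of (3)]
We may assume that $\varepsilon<0.005$ and that $X$ is an integer. Apply Proposition \ref{sets} with $\lambda_1=\lambda_2$ and $\rho=1-\varepsilon/2$. The numbers $Wa_1a_2$ form a set $\NN\subset[Z,4Z]$, where $Z=X^{\rho+o(1)}$ and $|\NN|=X^{\kappa\rho+o(1)}$. Each $g\in\NN$ satisfies \eqref{close} with $P=g$. Taking $\kappa=0.703$ proves the first claim.

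For the second claim we may take $\kappa$ as close to $1$ as we wish. Put $D=X/(8Z)$. Call $g\in[X,2X)$ bad if there are no $c\in\Z$ and $P\in\NN$ with $0\leq g-cP\leq D$. Every other $g$ in this range satisfies \eqref{close} for some $P\in\NN$, so it suffices to show that the number $B$ of bad $g$ is $o(X)$.

Consider the measures
$$\nu=\sum_{P\in\NN}\sum_{D<c\leq16D}\frac{\delta_{\log cP}}c,\qquad\nu_0=\sum_{P\in\NN}\int_D^{16D}\delta_{\log cP}\,\frac{dc}c,$$
and let $\Phi$ be the uniform probability density on $[0,1/(16Z)]$. Then $\nu_0*\Phi=|\NN|$ on $[\log X,\log2X]$, while $\nu*\Phi=0$ on $[\log g,\log(g+1))$ for each bad $g$. By Plancherel's theorem,
$$\frac BX|\NN|^2\ll\int_{\mathbb R}\Big|\sum_{P\in\NN}P^{-it}\Big|^2|\eta(t)|^2\min\Big(1,\frac{Z^2}{t^2}\Big)dt,$$
where
$$\eta(t)=\sum_{D<c\leq16D}c^{-1-it}-\int_D^{16D}c^{-1-it}\,dc.$$

We always have $\eta(t)\ll1$. For $|t|\leq D^{1/2}$, Euler summation gives $\eta(t)\ll D^{-1/2}$. For $D^{1/2}<|t|\leq X^3$ the integral is $O(D^{-1/2})$, and the standard van der Corput and Vinogradov bounds for zeta sums \cite[Chapter 8]{IK} save a power of $D=X^{\varepsilon/2+o(1)}$ in the sum. Hence $\eta(t)\ll X^{-\gamma}$ for $|t|\leq X^3$, where $\gamma\in(0,1)$ depends only on $\varepsilon$.

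The mean value theorem \cite[Theorem 9.1]{IK} gives $\int_{-U}^U|\sum_PP^{-it}|^2dt\ll(U+Z)|\NN|$. Summing over dyadic ranges of $t$, we obtain
$$\frac BX\ll\frac{X^{-2\gamma}Z}{|\NN|}\leq X^{1-\kappa-2\gamma+o(1)}.$$
Choosing $\kappa>1-\gamma$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{uniform}}

We decompose the torsion of $X_k$ under translations, as is usual for Artin--Schreier towers (see for example \cite{PU}). The pieces now vary in a family, and we show that a proportion $\gg1/\ell$ of them have a point of order $\ell$.

Let $\ell\neq p$ be an odd prime. For $b\neq0$, let $D_b$ be the curve
$$y^2=w^p+w^{p-1}+b,$$
of genus $(p-1)/2$. The groups $J(D_b)[\ell]$ form a symplectic local system $V$ of rank $p-1$ on $\mathbb G_m$.

\begin{lemma}\label{monodromy}
After the base change $b=a^{p-1}$, the local system $V$ is tame at $0$, has breaks at most $1$ at $\infty$, and has geometric monodromy group $\Sp_{p-1}(\F_\ell)$.
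\end{lemma}

\begin{proof}
At $a=0$ the family is semistable. Its components are $y^2=w+1$ and, in the coordinate $z=w/a$, the curve $y^2=z^{p-1}+1$. They meet in two nodes of thickness one. As $\ell$ is odd, the Picard--Lefschetz formula shows that inertia at $a=0$ acts through the group generated by a non-trivial transvection $\tau$.

At infinity, putting $v=1/w$ brings $D_b$ to the form $y^2=v(bv^p+v+1)$. Choose $\lambda$ and $\theta$ with $\lambda^{p-1}=-1/b$ and $\theta^p-\theta=1/\lambda$, and set $v=\lambda(\theta+z)$. The equation becomes
$$y^2=-\lambda^2\theta\,(1+z/\theta)(z^p-z).$$
After adjoining $\sqrt\theta$ it has good reduction $C_p$. Since $1/\lambda$ is a constant multiple of $a$, the claim about breaks follows. The inertia group at $b=\infty$ acts on $z$ through the full affine group of $\F_p$. By Lemma \ref{lines}, its wild part acts on $V\otimes\overline\F_\ell$ through $p-1$ distinct characters, and these are permuted transitively. So the geometric monodromy group $\Gamma$ over the $b$-line acts irreducibly.

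It also acts primitively. Suppose it permutes the summands of a decomposition of $V$ into $t>1$ blocks. Since $t<p$, the resulting cover of $\mathbb G_m$ is tame, hence cyclic, and inertia at $b=0$ is transitive on the blocks. As $t\mid p-1$, the transvection $\tau$ preserves each block, and so it is non-trivial on exactly one. But $\tau$ commutes with inertia at $b=0$, a contradiction.

By the classification of groups generated by transvections, an irreducible primitive subgroup of $\Sp_{p-1}(\F_\ell)$ that contains a transvection is the whole group when $\ell$ is odd; see \cite[Section 3]{H}. So $\Gamma=\Sp_{p-1}(\F_\ell)$. This group is perfect because $(p,\ell)\neq(3,3)$, so it is unchanged by the cyclic base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Write $Q=q^k=p^n$. Then $g=(p-1)Q/2-1$, and $\ell\leq Q^{1/(4p)}$ for large $k$. For $a\in\F_Q^\times$, let $n_a$ be the number of points of order $\ell$ in $J(D_{a^{p-1}})(\F_Q)$.

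The sums $\sum n_a$ and $\sum n_a^2$ count $\F_Q$-points on two \'etale covers of $\mathbb G_m$, namely those parametrizing non-zero vectors of $V$ and pairs of non-zero vectors. By Lemma \ref{monodromy} and Witt's theorem, the first is geometrically connected and the second has at most $2\ell$ geometric components. By the Grothendieck--Ogg--Shafarevich formula, each has first compactly supported Betti number at most twice its degree. The Weil bound therefore gives
$$\sum_an_a=Q+O(\ell^{p-1}\sqrt Q),\qquad\sum_an_a^2\leq2\ell Q+O(\ell^{2p-2}\sqrt Q).$$
By Cauchy--Schwarz, $n_a>0$ for at least $Q/(3\ell)$ values of $a$.

The $p$-group $\F_Q$ acts on $X_k$ by the translations $\tau_c$. For an $\F_p$-line $\Lambda=\F_pa\subset\F_Q$, let $M_\Lambda\subset J(X_k)[\ell]$ consist of the classes that are killed by $\sum_c\tau_c$ and fixed by every $\tau_c$ with $\Tr(ac)=0$. The sum of the $M_\Lambda$ is direct, and $FM_\Lambda=M_{\Lambda^q}$.

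The polynomial $u_a(x)=\sum_{i=0}^{n-1}(ax)^{p^i}$ satisfies $u_a^p-u_a=a(x^Q-x)$ and $u_a(x+c)=u_a(x)+\Tr(ac)$. It defines a map over $\F_Q$,
$$\pi:X_k\to D_{a^{p-1}},\qquad(x,y)\mapsto\big(u_a(x)^{p-1}-1,\;a^{(p-1)/2}y\big).$$
Since $X_k$ has two points at infinity, $\pi^*$ is injective on $\ell$-torsion by Lemma \ref{inject}. We claim that its image lies in $M_\Lambda$. For a general point $z$, the divisor $\sum_c\tau_c\pi^*z$ is invariant under all maps $x\mapsto\zeta x+c$ with $\zeta\in\F_p^\times$ and $c\in\F_Q$. The quotient of $X_k$ by these maps is the $y$-line, so this divisor is pulled back from $\mathbb P^1$. Hence $\sum_c\tau_c\pi^*$ kills classes of degree zero. The required invariance holds because $\pi\tau_c=\pi$ when $\Tr(ac)=0$.

Thus, if $n_a>0$, then $M_\Lambda$ contains a non-zero class $v$ fixed by $F^k$. If the Frobenius orbit of $\Lambda$ has length $k$, then $v+Fv+\dots+F^{k-1}v$ is a non-zero $\F_q$-rational class, and different orbits give independent classes. If the orbit is shorter, then $a^{q^i-1}\in\F_p^\times$ for some proper divisor $i$ of $k$, which happens for $O(\sqrt Q)$ values of $a$. Therefore
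$$\rk_\ell X_k\geq\frac{Q/(3\ell)-O(\sqrt Q)}{(p-1)k}\gg_q\frac g{\ell\log g}.\qedhere$$
\end{proof}

\end{document}
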